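\documentclass[a4paper,10pt]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CI}{C([-1,1])}
\newcommand{\PPoly}{\operatorname{PPoly}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\PFrac}{\operatorname{PFrac}}
\newcommand{\paramax}{\operatorname{paramax}}
\newcommand{\primit}{\operatorname{primit}}
\newcommand{\join}{\operatorname{join}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\eval}{\operatorname{eval}}
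\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\title{Division by maximisation for feasibly approximable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kone\v{c}n\'y and Neumann proved that piecewise polynomials and rational
functions induce polytime equivalent representations of the continuous
functions on an interval. They deduced that every term in a rich language of
real functions can be evaluated in polynomial time. The heart of their proof is
a division algorithm, which builds a piecewise linear initial approximation and
improves it by Newton iteration.

We give a short proof which needs neither step. The geometric series for $1/y$
about a positive point, cut off after an even number of terms, is a lower bound
for $1/y$ on the whole positive axis. Hence $1/y$ is very close to the maximum
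of a few explicit polynomials, and division reduces to taking a pointwise
maximum. We prove the equivalence and the evaluation theorem in full, including
the root location and the rational approximation of the absolute value that
they require.
\end{abstract}

\section{Introduction}

Consider the problem of approximating the function
\[
  x \mapsto 1/Q(x), \qquad x \in [-1,1],
\]
to error $2^{-n}$ by a piecewise polynomial, where $Q$ is a polynomial with
$1 \leq Q \leq 2^r$. The obvious approach is to expand $1/Q$ into a geometric
series. But $r$ can be comparable to the length of the description of $Q$, and
a single series may need about $2^r n$ terms. Whether polynomial time suffices
decides whether rational functions are, up to polynomial overhead, a more
powerful means of approximation than piecewise polynomials.

\paragraph{Feasibly approximable functions.}
Ko and Friedman \cite{KF} showed that maximising a polytime computable function
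is computationally hard in general. This motivates the study of representations
which carry more information than function values. Labhalla, Lombardi, and
Moutai \cite{LLM} used Newman's theorem \cite{Newman} to translate piecewise
rational approximations, and in particular piecewise polynomial ones, into
rational approximations in polynomial time. They left open whether one can get
back to piecewise polynomials. Kone\v{c}n\'y and Neumann \cite{KN} showed that
one can, within the second-order framework of Kawamura and Cook \cite{KC}. For
the related comparison of convergence rates in approximation theory see the
survey \cite{Huybrechs}.

The algorithm in \cite{KN} encloses the critical points of $Q$ and the
solutions of $Q = 2^k$ and $Q = 2^{k+2}/3$. It merges overlapping enclosures,
interpolates $1/Q$ linearly at their centres, and applies Newton--Raphson
iteration. The analysis consists of a four-case estimate for the ideal
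interpolant, a perturbation estimate for the computed one, and error and size
estimates for the iteration.

\paragraph{Division by maximisation.}
We replace this construction with the inequality
\begin{equation}\label{eq:main}
  0 \;\leq\; \frac1y - \max_{1 \leq k \leq r}\;
  2^{-k}\sum_{j=0}^{2n-1}\bigl(1 - 2^{-k}y\bigr)^j \;\leq\; 4^{-n}
  \qquad (1 \leq y \leq 2^r),
\end{equation}
whose proof takes two lines. After substituting $y = Q(x)$, it only remains to
take the maximum of $r$ polynomials, an operation which the evaluation theorem
of \cite{KN} requires in any case.

The closest precursor is due to Telgarsky \cite{Telgarsky}, who approximates
the reciprocal by neural networks using truncated geometric series at many
scales. He points out that this idea already occurs in the division circuits of
Siu, Bruck, Kailath, and Hofmeister \cite{SBKH}. Telgarsky selects the right
scale by means of a continuous switch between the local approximations. Our
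observation is that, with an even number of terms, a series at a wrong scale
can only give a value that is too small. The maximum therefore selects a good
scale by itself, and it is automatically continuous. For $n = 1$ this is the
familiar fact that a convex function lies above its tangents. We have not found
\eqref{eq:main} used for this purpose before.

\paragraph{Results.}
We prove that bounded division of piecewise polynomially approximable functions
is polytime computable (Theorem~\ref{thm:div}), that piecewise polynomials,
rational functions, and piecewise rational functions induce polytime equivalent
representations (Theorem~\ref{thm:equiv}), and that the structure introduced in
\cite{KN} has a polytime evaluation strategy (Theorem~\ref{thm:eval}). These
statements are due to \cite{KN} and, in part, to \cite{LLM}. Our contribution
is the proof, which invokes no result of either paper. We do not revisit the
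separation results or the experiments of \cite{KN}.

The remaining ingredients are classical, and we prove them in the form we need.
Lemma~\ref{lem:grid} is a weak version of root isolation by differentiation
\cite{CL}. Lemma~\ref{lem:newman} is Newman's construction with integer
coefficients. The reduction of piecewise approximation to the absolute value
function goes back to Lebesgue \cite{Lebesgue}.

\section{The Computational Model}\label{sec:model}

We use the model of \cite{KC}. A \emph{name} is a length-monotone function
$\varphi$ on binary strings, and its size is the function
$n \mapsto |\varphi(0^n)|$. A map between represented spaces is \emph{polytime
computable} if an oracle machine transforms names of arguments into names of
values, in time bounded by a second-order polynomial in the size of the oracle
and the length of the input string. Such maps are closed under pairing and
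composition. We write $\delta \leq \delta'$ if $\delta$-names can be translated
into $\delta'$-names in polynomial time, and $\delta \equiv \delta'$ if this is
possible in both directions.

Let $\D$ be the ring of dyadic rationals and $\norm{\cdot}$ the supremum norm
on $[-1,1]$. Accuracy parameters are written in unary, dyadic numbers in
positional binary notation, and polynomials as full lists of coefficients. A
piecewise defined function is given by the lists of its breakpoints and pieces.
Codes may be padded. A name of a real number yields, on input $n$, a dyadic
approximation to error $2^{-n}$.

\begin{Definition}
A name of $f \in \CI$ in one of the following representations yields, on input
$n$, an approximant $F$ of the indicated kind with $\norm{f - F} < 2^{-n}$.
\begin{enumerate}
\item $\PPoly$: an element of the set $\PP$ of \emph{continuous} piecewise
  polynomials on $[-1,1]$ with dyadic breakpoints and coefficients.
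\item $\Frac$: a quotient $P/Q$ with $P, Q \in \D[x]$ and $Q \geq 1$ on
  $[-1,1]$.
\item $\PFrac$: a continuous function with dyadic breakpoints whose pieces are
  quotients $P_i/Q_i$ with $P_i, Q_i \in \D[x]$ and $Q_i \geq 1$ on the
  corresponding interval.
\end{enumerate}
\end{Definition}

Our algorithms on names all have the same form. Given $n \geq 1$, they query a
bounded number of approximants, run in time polynomial in $n$ and the lengths
of the answers, and return an approximant to error $O(2^{-n})$. This
establishes polytime computability. Indeed, the running time is bounded by a
second-order polynomial, a constant shift of $n$ removes the constant in the
error, and padding the output to the time bound makes it length-monotone.

The sum and the product of a list of elements of $\PP$ can be computed exactly
in polynomial time. To see this, merge the breakpoints and note that under
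multiplication the degrees and the numbers of binary places at most add up,
while the sum of the absolute values of the coefficients is submultiplicative.
In particular, we can compute $T(F) \in \PP$ in polynomial time from
$T \in \D[y]$ and $F \in \PP$.

By a \emph{bound} for $F \in \PP$ we mean a power of two $L \geq 1$ with
$L \geq \sum_j (j+1)|c_j|$ for every piece $\sum_j c_j x^j$ of $F$. It is
polytime computable, it dominates $\norm{F}$, and it is a Lipschitz constant
for $F$. Thus a single query to a $\PPoly$-name of $f$ gives an upper estimate
for $\norm{f}$.

\section{Maxima of piecewise polynomials}\label{sec:max}

Given $m$, a \emph{partition} is a subset $S$ of the grid
$2^{-m}\Z \cap [-1,1]$ which contains $\pm 1$. An interval between consecutive
points of $S$ is \emph{short} if it has length $2^{-m}$, and \emph{long}
otherwise.

\begin{Lemma}\label{lem:grid}
Given a list of dyadic polynomials and $m$ in unary, one can compute in
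polynomial time a partition such that no non-zero polynomial in the list has a
root in the interior of a long interval.
\end{Lemma}
\begin{proof}
The property is preserved when grid points are added, so it suffices to treat
one non-zero polynomial $p$ and take unions. We use recursion on $d = \deg p$.
If $d = 0$, take $\{-1,1\}$. Otherwise start with the partition for $p'$. On
each of its long intervals $[a,b]$ the polynomial $p$ is strictly monotone. So
it has one root in $(a,b)$ if $p(a)p(b) < 0$, and none otherwise. In the first
case, binary search on the grid finds two adjacent grid points enclosing this
root, with $O(m+1)$ exact evaluations. Add them to the partition. This adds at
most $2d$ points, so the recursion produces at most $2 + d(d+1)$ points in all.
\end{proof}

\begin{Lemma}\label{lem:max}
Given a list $G_1, \dots, G_r \in \PP$ and $n$ in unary, one can compute in
polynomial time an $H \in \PP$ with $\norm{H - \max_k G_k} \leq 2^{-n}$.
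\end{Lemma}
\begin{proof}
Put $h = \max_k G_k$. A common bound $L$ for the $G_k$ is a Lipschitz constant
for $h$. Take the least $m$ such that $L2^{-m} \leq 2^{-n}$ and all breakpoints
of the $G_k$ lie on the grid. Apply Lemma~\ref{lem:grid} to all pairwise
differences of the polynomials occurring as pieces, and add the breakpoints to
the partition.

On a long interval the $G_k$ are polynomials, and any two of them either
coincide or differ at every interior point. Hence $h$ equals a $G_k$ which is
largest at the midpoint, and we put $H = h$. On a short interval let $H$ be the
chord of $h$. It is within $L2^{-m}$ of $h$. Its coefficients are dyadic,
because $h$ has dyadic values at the endpoints and the length of the interval
is a power of two. Finally, $H$ is continuous, since each piece agrees with $h$
at both of its endpoints.
\end{proof}

\section{Bounded division by maximisation}\label{sec:div}

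For $k, n \geq 1$ define the dyadic polynomial
\[
  T_{k,n}(y) = 2^{-k}\sum_{j=0}^{2n-1}\bigl(1 - 2^{-k}y\bigr)^j .
\]

\begin{Lemma}\label{lem:envelope}
If $r \geq 1$ and $1 \leq y \leq 2^r$, then
$0 \leq 1/y - \max_{1 \leq k \leq r} T_{k,n}(y) \leq 4^{-n}$.
\end{Lemma}
\begin{proof}
We have $1/y - T_{k,n}(y) = (1 - 2^{-k}y)^{2n}/y$. This is non-negative for
every $k$, and it is at most $4^{-n}$ when $2^{k-1} \leq y \leq 2^k$.
\end{proof}

\begin{Algorithm}[Division by maximisation]\label{alg:div}\hfill
\begin{itemize}
\item Input: $P, Q \in \PP$ with $Q \geq 1$, and $n$ in unary.
\item Output: An element of $\PP$ within $2^{-n}$ of $P/Q$.
\item Procedure:
\begin{itemize}
\item Compute a common bound $2^r \geq 2$ for $P$ and $Q$, and put $N = n + r$.
\item Use Lemma~\ref{lem:max} to approximate
  $\max_{1 \leq k \leq r} T_{k,N}(Q)$ by $H \in \PP$ to error $2^{-N-1}$.
\item Return $P \cdot H$.
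\end{itemize}
\end{itemize}
\end{Algorithm}

\begin{Lemma}
Algorithm~\ref{alg:div} meets its specification in polynomial time.
\end{Lemma}
\begin{proof}
Lemma~\ref{lem:envelope} gives
$\norm{1/Q - H} \leq 4^{-N} + 2^{-N-1} \leq 2^{-N}$, and hence
$\norm{P/Q - PH} \leq 2^{r-N} = 2^{-n}$. The numbers $r$ and $N$ are polynomial
in the length of the input. So the list of the $T_{k,N}(Q)$ is polytime
computable, and Lemma~\ref{lem:max} is applied to it once.
\end{proof}

\begin{Theorem}\label{thm:div}
The map $(f,g) \mapsto f/g$, defined for $f, g \in \CI$ with $g \geq 1$, is
polytime computable with respect to $\PPoly$.
\end{Theorem}
\begin{proof}
Compute a power of two $M \geq \max(1,\norm{f})$ and put $\delta = 2^{-n}/M$.
Query approximants $F, G$ of $f, g$ to error $\delta$. Then
$1 \leq g \leq G + \delta \leq g + 2\delta$, so that
\[
  \norm{\frac{f}{g} - \frac{F}{G + \delta}} \leq \delta + 2M\delta
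  \leq 3 \cdot 2^{-n}.
\]
Apply Algorithm~\ref{alg:div} to $F$ and $G + \delta$.
\end{proof}

\section{Equivalence of the representations}\label{sec:equiv}

Algorithm~\ref{alg:div} already shows $\Frac \leq \PPoly$. It expresses
division in terms of maxima. For the converse we express maxima in terms of
division, following Newman \cite{Newman}.

\begin{Lemma}\label{lem:newman}
Given $n \geq 1$ in unary, one can compute in polynomial time a quotient $R_n$
of integer polynomials, with denominator at least $1$ on $[0,1]$, such that
$|\sqrt{y} - R_n(y)| \leq 2^{-n}$ for all $y \in [0,1]$.
\end{Lemma}
\begin{proof}
Write
\[
  W(t) = \prod_{k=0}^{n}(1 + 2^k t)^{2n} = U(t^2) + tV(t^2),
  \qquad R_n(y) = \frac{yV(y)}{U(y)}.
\]
The coefficients of $U$ are non-negative and $U(0) = 1$, so $U \geq 1$ on
$[0,1]$. Let $t \in [0,1]$ and $\theta = W(-t)/W(t) \in [0,1]$. Then
\[
  0 \leq t - R_n(t^2) = \frac{2t\,\theta}{1 + \theta} \leq \min(t, 2\theta).
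\]
This settles the case $t \leq 2^{-n}$. Otherwise $1 \leq 2^k t \leq 2$ for some
$0 \leq k \leq n$. The corresponding factor of $\theta$ is at most $3^{-2n}$
and all others are at most $1$. Hence $2\theta \leq 2 \cdot 9^{-n} \leq 2^{-n}$.
\end{proof}

\begin{Theorem}\label{thm:equiv}
$\PPoly \equiv \Frac \equiv \PFrac$.
\end{Theorem}
\begin{proof}
We show $\PPoly \leq \Frac \leq \PFrac \leq \PPoly$. The middle reduction is
trivial. For the other two it suffices to convert a single approximant $F$ to
error $O(2^{-n})$ in polynomial time.

Let $F \in \PP$ have pieces $p_0, \dots, p_s$ and inner breakpoints
$a_1 < \dots < a_s$. By continuity, $p_i - p_{i-1} = (x - a_i)q_i$, and
$q_i \in \D[x]$ since $x - a_i$ is monic. We have
\[
  F(x) = p_0(x) + \sum_{i=1}^{s} q_i(x)
  \left(\frac{x - a_i}{2} + \frac{|x - a_i|}{2}\right).
\]
Replace $|x - a_i|/2$ with $R_m\bigl((x - a_i)^2/4\bigr)$. The error is at most
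$2^{-m}\sum_i \norm{q_i}$, and bounds for the $q_i$ give an $m$ of polynomial
magnitude for which this is at most $2^{-n}$. Write the sum over the product of
its denominators, which is at least $1$. The result is a $\Frac$-approximant.

Now let $F$ be a $\PFrac$-approximant with breakpoints
$-1 = a_0 < \dots < a_s = 1$ and piece $P_i/Q_i$ on $[a_{i-1},a_i]$. Define
$\kappa_i \in \PP$ by $\kappa_i(x) = \min(\max(x,a_{i-1}),a_i)$. Then
\[
  F = \sum_{i=1}^{s} \frac{P_i(\kappa_i)}{Q_i(\kappa_i)}
      - \sum_{i=1}^{s-1} F(a_i),
\]
because on $[a_{j-1},a_j]$ the $i$-th quotient equals $F(a_i)$ for $i < j$,
$F$ for $i = j$, and $F(a_{i-1})$ for $i > j$. Since $Q_i(\kappa_i) \geq 1$ on
$[-1,1]$, Algorithm~\ref{alg:div} approximates each quotient to error
$2^{-n}/s$. Add the results and subtract a dyadic approximation of the rational
constant to error $2^{-n}$.
\end{proof}

\begin{Remark}\label{rem:rational}
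A continuous piecewise polynomial with dyadic breakpoints and \emph{rational}
coefficients becomes a $\PFrac$-approximant on clearing denominators. By the
last proof it can be approximated by elements of $\PP$ in polynomial time.
\end{Remark}

\section{On the evaluation of common functions}\label{sec:eval}

We recall the structure $\Sigma$ of \cite{KN}. Its spaces are $\R$, whose
representation is fixed, and $\CI$, whose representation may be chosen. Its
constants are the polytime computable reals and the polytime computable
\emph{Gevrey functions}. The latter are the smooth $f$ with
\begin{equation}\label{eq:gevrey}
  \|f^{(k)}\| \leq B\,\ell^k k^{\gamma k} \qquad (k \geq 1)
\end{equation}
for some positive integers $B, \ell, \gamma$, whose values at rational points
can be approximated to error $2^{-n}$ in polynomial time. Its operations are:
\begin{enumerate}
\item $f + g$, $-f$, $f \cdot g$, the constant function $\const(a)$, and
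  $\eval(f,a) = f(a)$;
\item $\max(f,g)$, and $f/g$ for $g \geq 1$;
\item $\paramax(f)(x) = \max_{-1 \leq t \leq x} f(t)$;
\item $\primit(f)(x) = \int_{-1}^x f(t)\,\mathrm{d}t$;
\item $f \circ g$ for $\norm{g} \leq 1$;
\item $\join(a,f,g)$ for $f(a) = g(a)$, which equals $f$ on $[-1,a]$ and $g$ on
  $[a,1]$;
\item $\sqrt{|f|}$.
\end{enumerate}
A \emph{compositional evaluation strategy} chooses a representation of $\CI$
and an algorithm for each constant and operation, and evaluates terms by
composing these algorithms. It is \emph{polytime} if each real-valued term
without free function variables is evaluated in polynomial time. The polynomial
may depend on the term.

\begin{Theorem}\label{thm:eval}
With respect to $\PPoly$, every operation of $\Sigma$ is polytime computable
and every constant has a polytime computable name. Consequently $\Sigma$ has a
polytime compositional evaluation strategy which uses $\PPoly$.
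\end{Theorem}
\begin{proof}
The second claim follows from the first by induction on terms. Write
$\varepsilon = 2^{-n}$. Let $F \in \PP$ approximate $f$ to error $\varepsilon$,
and let $L$ be a bound for $F$. We treat the operations in the order listed.

\emph{1. Arithmetic and evaluation.} Sums, negatives, and constant functions
are computed directly on approximants. For a product, compute a power of two
$M \geq 1 + \max(\norm{f},\norm{g})$ and multiply approximants of error
$\varepsilon/M$. For $\eval(f,a)$, evaluate $F$ at a dyadic point of $[-1,1]$
within $\varepsilon/L$ of $a$.

\emph{2. Maximum and division.} For the maximum, apply Lemma~\ref{lem:max} to
approximants of $f$ and $g$. Division is Theorem~\ref{thm:div}.

\emph{3. Parametric maximum.} We have
$\norm{\paramax(f) - \paramax(F)} \leq \varepsilon$. Take the least $m$ such
that $L2^{-m} \leq \varepsilon$ and the breakpoints of $F$ lie on the grid.
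Apply Lemma~\ref{lem:grid} to the derivatives of the pieces of $F$ and add the
breakpoints, obtaining a partition $S$. The points of
$\{x\} \cup (S \cap [-1,x])$ cut $[-1,x]$ into intervals on each of which $F$
is monotone or varies by at most $\varepsilon$. So the largest value of $F$ at
these points, which is
\[
  \max_{a \in S} F(\min(x,a)),
\]
lies within $\varepsilon$ of $\paramax(F)(x)$. The functions
$x \mapsto F(\min(x,a))$ belong to $\PP$, and Lemma~\ref{lem:max} applies.

\emph{4. Primitive.} The function $\primit(F)$ is within $2\varepsilon$ of
$\primit(f)$. Compute it exactly over the rationals and use
Remark~\ref{rem:rational}.

\emph{5. Composition.} By Theorem~\ref{thm:equiv}, compute a
$\Frac$-approximant $P/Q$ within $\varepsilon$ of $F$. Put
$\delta = \varepsilon/L$, query an approximant $G_0$ of $g$ to error $\delta$,
and let $G = (1 - \delta)G_0$. Then $\norm{G} \leq 1$ and
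$\norm{g - G} \leq 2\delta$. Passing through $F \circ g$ and $F \circ G$ we get
\[
  \norm{f \circ g - \frac{P(G)}{Q(G)}}
  \leq \varepsilon + 2L\delta + \varepsilon = 4\varepsilon .
\]
As $Q(G) \geq 1$, Algorithm~\ref{alg:div} applies to this quotient.

\emph{6. Join.} With $c = \const(a)$ and $\min(u,v) = -\max(-u,-v)$ we have
\[
  \join(a,f,g) = f \circ \min(\id,c) + g \circ \max(\id,c) - g \circ c,
\]
which involves only operations already treated.

\emph{7. Square root.} Since $|x|$ belongs to $\PP$, Algorithm~\ref{alg:div}
applies to $R_n(|x|)$. Hence $w(x) = \sqrt{|x|}$ has a polytime computable
$\PPoly$-name. Compute $e \geq 0$ with $\norm{f} \leq 4^e$ and use
$\sqrt{|f|} = 2^e \cdot \bigl(w \circ (4^{-e}f)\bigr)$.

\emph{Constants.} Only the Gevrey functions need an argument. They are known to
have polytime approximations even by polynomials \cite{LLM,KMRZ}, but piecewise
interpolation is enough here. Let $f$ satisfy \eqref{eq:gevrey}. Put
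$d = n + B$, and let $\eta$ be the largest power of two with
$\ell d^{\gamma}\eta \leq 1/2$. Cut $[-1,1]$ into $2/\eta < 8\ell d^{\gamma}$
intervals of length $\eta$. On each of them interpolate $f$ at $d$ equidistant
nodes, including both endpoints. The usual remainder formula bounds the error
by
\[
  \|f^{(d)}\|\,\eta^d/d! \leq B(\ell d^{\gamma}\eta)^d \leq B2^{-d}
  \leq \varepsilon .
\]
Each Lagrange basis polynomial is bounded by $d^{d-1}$ on its interval. So
replacing the values of $f$ with dyadic approximations to error
$\varepsilon d^{-d}$ adds at most $\varepsilon$ to the error. Using the same
value on both sides of each breakpoint makes the interpolant continuous. It has
rational coefficients and is computed in time polynomial in $n$, so
Remark~\ref{rem:rational} completes the proof.
\end{proof}

\end{document}
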